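\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,parskip}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\mathrm{Lip}}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\title{A short proof of local periodic data rigidity in $\T^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider two Anosov diffeomorphisms of $\T^3$ near a hyperbolic automorphism with non-real eigenvalues. Marshall Reber and Pavez-Molina settled the last of three cases needed to show that a conjugacy which matches their periodic data is smooth. We give one short argument for all three cases. It works in the unstable leaf of a fixed point and uses only first derivatives of the stable holonomies. For $C^r$ maps with $r$ an integer, we also show that the $C^{r-1+\Lip}$ regularity asserted in their theorem holds when $r\not\equiv1\pmod 3$ and can fail otherwise.
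\end{abstract}

\maketitle

\section{Introduction}

A diffeomorphism $f$ of a compact manifold is \emph{Anosov} when the tangent bundle is the sum of two invariant subbundles $E^s$ and $E^u$, the first uniformly contracted by $Df$ and the second uniformly expanded. The basic examples are the \emph{hyperbolic automorphisms} of tori, given by matrices $L\in \mathrm{GL}(n,\Z)$ with no eigenvalue of modulus one. By structural stability, any two diffeomorphisms which are $C^1$-close to such an $L$ are topologically conjugate. The conjugacy is rarely differentiable, because the chain rule would then force the following condition.

\begin{definition}
Let $h$ be a homeomorphism with $h\circ f=g\circ h$. It \emph{matches the periodic data} of $f$ and $g$ if the linear maps $D_xf^n$ and $D_{h(x)}g^n$ are conjugate whenever $f^n(x)=x$.
\end{definition}

On $\T^2$ this condition already makes $h$ smooth, by work of de la Llave, Marco and Moriy\'on \cite{dlL87,dlL92,MM}. On $\T^3$, Gogolev and Guysinsky \cite{GG} obtained $C^{1+\text{H\"older}}$ regularity near automorphisms with real spectrum. Near an automorphism with non-real eigenvalues, the problem was solved in three parts. Kalinin and Sadovskaya \cite{KS09} treated constant periodic data (see also \cite{G17}). Gogolev and Rodriguez Hertz \cite{GRH} treated maps whose SRB measure differs from the measure of maximal entropy. Marshall Reber and Pavez-Molina \cite[Theorem 1]{MP} treated the maps which remain, those with non-constant periodic data for which the two measures agree. Our purpose is to give a simpler proof of this last result. The proof needs neither of its two case hypotheses.

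\begin{theorem}\label{thm:main}
Let $L$ be a hyperbolic automorphism of $\T^3$ with a non-real eigenvalue. Then $L$ has a $C^1$-neighborhood $\cU$ with the following property. Let $2\le r\le\infty$, let $f,g\in\cU$ be $C^r$, and let $h$ be a conjugacy which matches their periodic data. Then $h$ is a $C^r$ diffeomorphism if $r$ is not an integer, and a $C^{r-\delta}$ diffeomorphism for every $\delta\in(0,1)$ if $r$ is an integer.
\end{theorem}

For integer $r$, the conclusion stated in \cite{MP} is $C^{r-1+\Lip}$, on a neighborhood which may depend on $r$. It is deduced there from Journ\'e's lemma, which however covers only non-integer exponents. The correct answer depends on $r$ modulo $3$.

\begin{theorem}\label{thm:integer}
Let $r\ge2$ be an integer.
\begin{enumerate}[(a)]
\item If $r\not\equiv1\pmod3$, then after shrinking $\cU$ in Theorem \ref{thm:main}, depending on $r$, both $h$ and $h^{-1}$ are $C^{r-1+\Lip}$.
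\item If $r\equiv1\pmod 3$ and $\det L=1$, then every $C^1$-neighborhood of $L$ contains $C^r$ diffeomorphisms $f,g$ with matching periodic data which are not conjugate by any $C^{r-1+\Lip}$ diffeomorphism. One can take $f$ with non-constant periodic data and with SRB measure equal to the measure of maximal entropy.
\end{enumerate}
\end{theorem}

Thus we prove \cite[Theorem 1]{MP} as stated for every $r\geq 2$ other than $4,7,10,\dots$. For those values its Lipschitz conclusion is false, and Theorem \ref{thm:main} is the sharp replacement in the H\"older scale. Together with \cite{GG}, Theorem \ref{thm:main} also gives $C^{1+\text{H\"older}}$ rigidity near every hyperbolic automorphism of $\T^3$, which is \cite[Theorem 2]{MP}. When one of the two maps is linear, global results are available, in higher dimensions as well \cite{DG,KS26,W}.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} collects standard facts. In Section \ref{sec:hol} we linearize $f$ and $g$ on the unstable leaves of corresponding fixed points. The conjugacies with $L$ become homeomorphisms $P$ and $Q$ of the plane, which turn a dense group of translations into stable holonomies. A matching theorem says that the holonomies of $f$ and $g$ have equal derivatives. In Section \ref{sec:proof} we integrate this equality and find that $DQ=DP\cdot N$ for a constant conformal matrix $N$, which forces $Q\circ P^{-1}$ to be linear. Theorem \ref{thm:main} follows. The matching theorem is proved in Section \ref{sec:match} by computing one trace. Section \ref{sec:integer} concerns only Theorem \ref{thm:integer}.

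The closest earlier argument is that of \cite{MP}, and our matching theorem is a coordinate form of the one there. From that paper we take the idea of comparing traces along periodic orbits which linger near an elliptic fixed point. It goes back to Parry \cite{P} and Ceki\'c and Lefeuvre \cite{CL}, and a related argument appears in \cite{KS26}. We let the rotation at the fixed point vary, and then two excursions from that point determine everything. This removes the fiber bunched cocycles, the closing lemma estimates, the Parry representation with its irreducibility, and the extension theorem for cocycle conjugacies. The integration step replaces the matching function method of \cite{GRH,MP}, which differentiates holonomies twice and needs a non-degeneracy hypothesis. Lemma \ref{lem:area} is de la Llave's argument from \cite{dlL92}, and the final use of normal forms and Journ\'e's lemma is standard, as in \cite{GRH}.

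\section{Preliminaries}\label{sec:prelim}

\subsection{Anosov diffeomorphisms}
Our general references are \cite{KH,B}. Passing to inverses if necessary, we assume that the non-real eigenvalues of $L$ are expanding. Choose linear coordinates in which $\T^3=(\CC\times\R)/\Lambda$ for a lattice $\Lambda$, and
\[
L(z,y)=(\lambda z,\mu y),\qquad \lambda\notin\R,\quad \kappa:=|\lambda|>1,\quad |\mu|=\kappa^{-2}.
\]
We use the Euclidean metric of these coordinates. The symbol $*$ stands for $s$ or $u$. We write $W^*$ for the foliation tangent to $E^*$, $d_*$ for the distance in its leaves, $\pi^*$ for the projections of the splitting $E^s\oplus E^u$, and $D^*f=Df|_{E^*}$. A superscript $f$ or $g$ specifies the map when needed.

Put $\chi_u=1$ and $\chi_s=-2$. For $\eps>0$, let $\cU_\eps$ be a $C^1$-neighborhood of $L$ in which every $f$ is Anosov and conjugate to $L$, every $D_xf$ has a non-real eigenvalue, and
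\begin{equation}\label{eq:rates}
\|Df^{\pm1}\circ\pi^*\|\le\kappa^{\pm\chi_*+\eps}.
\end{equation}
We prove Theorem \ref{thm:main} with $\cU=\cU_{1/4}$. As this does not depend on $r$, we may assume $r<\infty$. From now on $f,g,h$ are as in that theorem. Conjugacies between Anosov diffeomorphisms are H\"older and preserve $W^s$ and $W^u$. In particular all leaves of $f$ are dense, since those of $L$ are.

The \emph{SRB measure} $m_f$ is the unique equilibrium state of $-\log|\det D^uf|$. It has full support, and its conditional measures on the unstable plaques of a product box have positive continuous densities \cite{B,PS}. The functions $\log|\det D^uf|$ and $\log|\det D^ug|\circ h$ have equal sums over periodic orbits, so they are cohomologous by the Liv\v{s}ic theorem. Hence
\begin{equation}\label{eq:srb}
h_*m_f=m_g.
\end{equation}

\subsection{Regularity of foliations}
By the $C^1$ section theorem \cite{HPS}, the bundle $E^s$ of a $C^2$ Anosov diffeomorphism is $C^1$ if $\|D^sf\|\,\|D^uf^{-1}\|\,\|D^uf\|<1$, where the norms are suprema over the manifold. By \eqref{eq:rates}, this holds for $f$ and for $f^{-1}$. So both bundles are $C^1$, and the stable and unstable holonomies are $C^1$ diffeomorphisms. We need no more regularity than that.

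A map is \emph{uniformly $C^r$} along a foliation if its restrictions to the unit balls of the leaves are bounded in $C^r$ and vary continuously in $C^{\lfloor r\rfloor}$. Journ\'e's lemma \cite{J} (see also \cite[Chapter 3]{KN}) states that, for non-integer $r>1$, a function which is uniformly $C^r$ along two transverse foliations with uniformly $C^r$ leaves is $C^r$.

\subsection{Normal forms}
We use non-stationary linearization in the form given in \cite[Theorem 4.6 and Corollary 4.8]{K}. For $r\ge2$ it applies whenever the logarithmic rates along the foliation lie within $\eta$ of some $\chi\neq0$, with $\eta<|\chi|/3$. This holds for both foliations by \eqref{eq:rates}.

\begin{proposition}\label{prop:nf}
For $*\in\{s,u\}$ there are $C^r$ diffeomorphisms $\cH^*_x:E^*(x)\to W^*(x)$, $x\in\T^3$, such that
\begin{enumerate}[(a)]
\item $\cH^*_x(0)=x$ and $f\circ\cH^*_x=\cH^*_{f(x)}\circ D^*_xf$;
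\item $(\cH^*_y)^{-1}\circ\cH^*_x$ is affine whenever $y\in W^*(x)$;
\item on balls of any fixed radius, the maps $\cH^*_x$ and their inverses are bounded in $C^r$ and depend continuously on $x$ in $C^{\lfloor r\rfloor}$.
\end{enumerate}
\end{proposition}

In these charts $h$ becomes the family of homeomorphisms
\[
h^*_x:=(\cH^{*,g}_{h(x)})^{-1}\circ h\circ\cH^{*,f}_x:E^{*,f}(x)\to E^{*,g}(h(x)).
\]
They fix $0$ and depend continuously on $x$. Our goal is to show that they are linear.

\subsection{Young integrals}
By Young's theorem \cite{Y}, the Riemann--Stieltjes integral $\oint\varphi\,d\psi$ exists for $\varphi,\psi\in C^\alpha(S^1)$ when $\alpha>1/2$, and is a bounded bilinear form on that space. We use $\alpha=2/3$. Recall that a uniformly convergent sequence which is bounded in $C^{3/4}$ converges in $C^{2/3}$. The following form of Green's formula is known (compare \cite{BNQ}).

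\begin{lemma}\label{lem:green}
Let $\gamma:S^1\to\CC$ be a $3/4$-H\"older Jordan curve with interior $\Omega$. For real functions $\varphi,\psi\in C^1(\CC)$,
\[
\oint(\varphi\circ\gamma)\,d(\psi\circ\gamma)=\pm\int_\Omega d\varphi\wedge d\psi,
\]
where the sign is the orientation of $\gamma$.
\end{lemma}

\begin{proof}
Let $\gamma_n$ be the polygon which interpolates $\gamma$ at the $2^n$ dyadic points, and let $w_n$ be its winding number function. The usual Green formula gives $\oint_{\gamma_n}\varphi\,d\psi=\int w_n\,d\varphi\wedge d\psi$. The $\gamma_n$ converge uniformly to $\gamma$ and are bounded in $C^{3/4}$, so the left side tends to the Young integral. The difference $w_{n+1}-w_n$ is a signed sum of indicators of $2^n$ triangles of diameter $O(2^{-3n/4})$. Its $L^1$ norm is therefore $O(2^{-n/2})$, and $w_n$ converges in $L^1$. The same count shows that the image of $\gamma$ has zero area. Off this image $w_n\to\pm\mathbf 1_\Omega$ pointwise, which identifies the limit.
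\end{proof}

\section{Holonomies on the leaf of a fixed point}\label{sec:hol}

Let $k$ be a homeomorphism with $k\circ L=f\circ k$, and let $p=k(0)$. For $g$ we use the conjugacy $h\circ k$ and the fixed point $h(p)$. The maps $D^u_pf$ and $D^u_{h(p)}g$ are conjugate and have non-real eigenvalues. So we can identify $E^{u,f}(p)$ and $E^{u,g}(h(p))$ with $\CC$ in such a way that both maps are multiplication by the same $\nu\notin\R$. Define homeomorphisms of $\CC$ by
\[
P(z):=(\cH^{u,f}_p)^{-1}(k(z,0)),\qquad Q(z):=(\cH^{u,g}_{h(p)})^{-1}(h(k(z,0))).
\]
They fix $0$ and satisfy
\begin{equation}\label{eq:scale}
P(\lambda z)=\nu P(z),\qquad Q(\lambda z)=\nu Q(z),\qquad h^u_p=Q\circ P^{-1}.
\end{equation}

Let $\Gamma$ be the projection of $\Lambda$ to $\CC$. It is a non-zero group with $\lambda\Gamma=\Gamma$. It is dense, since for $0\ne v\in\Gamma$ it contains all the lattices $\lambda^{-n}(\Z v+\Z\lambda v)$. For $v\in\Gamma$ define $T_v,S_v:\CC\to\CC$ by
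\[
T_v(P(z))=P(z+v),\qquad S_v(Q(z))=Q(z+v).
\]
For each $y\in\R$, the map $k(z,0)\mapsto k(z,y)$ is a stable holonomy between unstable leaves of $f$, so it is a $C^1$ diffeomorphism. If $(v,t)\in\Lambda$, then $k(z+v,0)=k(z,-t)$. Thus $T_v$ is such a holonomy, read in the chart $\cH^{u,f}_p$. Therefore $T_v$, and likewise $S_v$, is a $C^1$ diffeomorphism.

\begin{lemma}\label{lem:holder}
The maps $P$ and $Q$ are locally $3/4$-H\"older.
\end{lemma}

\begin{proof}
Being uniformly continuous, $k$ sends small local unstable manifolds into local unstable manifolds. Hence $d_u(k(z,0),k(w,0))\le C$ whenever $|z-w|\le1$. If $\kappa^{-n-1}<|z-w|\le\kappa^{-n}$ with $n\geq0$, apply this to $\lambda^nz$ and $\lambda^nw$ and pull back by $f^{-n}$. By \eqref{eq:rates},
\[
d_u(k(z,0),k(w,0))\le C\kappa^{-3n/4}\le C\kappa\,|z-w|^{3/4}.
\]
The chart is $C^1$, so the claim follows for $P$. The same proof applies to $Q$.
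\end{proof}

\begin{lemma}\label{lem:area}
Each of the maps $h^u_p$ and $h^s_p$ multiplies Lebesgue measure by a positive constant.
\end{lemma}

\begin{proof}
The map $h$ sends a small product box around $p$ to a product box, plaque by plaque. By \eqref{eq:srb}, it sends conditional measure to conditional measure on almost every unstable plaque. So there is a plaque on which $h$ is absolutely continuous with a positive continuous Jacobian. Stable holonomies are $C^1$ and are intertwined by $h$, so the same is true on the plaque through $p$.

Thus $h^u_p$ has a positive continuous Jacobian $J$ near $0$. It conjugates $D^u_pf$ to $D^u_{h(p)}g$, and these have equal determinants, so $J(z)=J((D^u_pf)^{-n}z)\to J(0)$. Hence $J$ is constant near $0$, and the conjugacy relation extends this to the whole space. For $h^s_p$, apply the same argument to $f^{-1}$ and $g^{-1}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

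The remaining input from the periodic data is the following statement, whose proof is in Section \ref{sec:match}. Note that rotating the coordinate on $E^{u,g}(h(p))$ replaces $Q$ by $e^{i\theta}Q$ and preserves everything in Section \ref{sec:hol}.

\begin{theorem}[Matching theorem]\label{thm:match}
After such a rotation, $D_{P(z)}T_v=D_{Q(z)}S_v$ for all $v\in\Gamma$ and $z\in\CC$.
\end{theorem}

\begin{proposition}\label{prop:linear}
The map $h^u_p=Q\circ P^{-1}$ is $\R$-linear.
\end{proposition}

\begin{proof}
\emph{Step 1: integrating the matching relation.}
Superscripts $i,j\in\{1,2\}$ denote real components. Let $B\subset\CC$ be a disc and let $v,w\in\Gamma$. Lemma \ref{lem:green}, applied to the curve $P|_{\partial B}$, gives
\[
\oint_{\partial B}P^i(z+v)\,dP^j(z+w)=\pm\int_{P(B)}dT^i_v\wedge dT^j_w,
\]
where the sign is the orientation of $P$. The same holds for $Q$ and $S$. By Theorem \ref{thm:match}, the density of $dT^i_v\wedge dT^j_w$ at $P(z)$ equals that of $dS^i_v\wedge dS^j_w$ at $Q(z)$. By Lemma \ref{lem:area}, the map $P(z)\mapsto Q(z)$ multiplies area by a constant. So there is $c\ne0$, independent of $B,i,j,v,w$, with
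\begin{equation}\label{eq:young}
\oint_{\partial B}Q^i(z+v)\,dQ^j(z+w)=c\oint_{\partial B}P^i(z+v)\,dP^j(z+w).
\end{equation}
By Lemma \ref{lem:holder}, the translates $P(\cdot+v)$ and $Q(\cdot+v)$ depend continuously on $v$ in $C^{2/3}(\partial B)$. Since $\Gamma$ is dense, \eqref{eq:young} holds for all $v,w\in\CC$.

For a test function $\rho\in C_c^\infty(\CC,\R^2)$, define the smooth real function
\[
P_\rho(z):=\sum_i\int\rho^i(v)P^i(z+v)\,dv,
\]
and define $Q_\rho$ in the same way. Multiply \eqref{eq:young} by $\rho^i(v)\sigma^j(w)$, integrate in $v$ and $w$, and sum over $i$ and $j$. Since the Young integral is a bounded bilinear form, we get $\oint_{\partial B}Q_\rho\,dQ_\sigma=c\oint_{\partial B}P_\rho\,dP_\sigma$. As $B$ is arbitrary, Stokes' theorem yields
\begin{equation}\label{eq:wedge}
d_0Q_\rho\wedge d_0Q_\sigma=c\;d_0P_\rho\wedge d_0P_\sigma\qquad\text{for all }\rho,\sigma.
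\end{equation}

\emph{Step 2: the derivatives of $P$ and $Q$ differ by a constant matrix.}
Let $\partial_e$ denote the distributional derivative along a vector $e\in\CC$, so that $d_0P_\rho(e)=\langle\partial_eP,\rho\rangle$. Since $P$ and $Q$ are injective,
\begin{equation}\label{eq:nonzero}
\partial_eP\ne0\quad\text{and}\quad\partial_eQ\ne0\qquad\text{for }e\ne0.
\end{equation}
Hence the linear maps $\rho\mapsto d_0P_\rho$ and $\rho\mapsto d_0Q_\rho$ are onto $(\R^2)^*$. By \eqref{eq:wedge} they have the same kernel. So there is an $\R$-linear map $N:\CC\to\CC$ with $d_0Q_\rho=d_0P_\rho\circ N$ for all $\rho$, that is,
\begin{equation}\label{eq:N}
\partial_eQ=\partial_{Ne}P\qquad\text{for all }e\in\CC.
\end{equation}
Differentiating \eqref{eq:scale} and using \eqref{eq:N}, we find
\[
(\partial_{N\lambda e}P)\circ\lambda=(\partial_{\lambda e}Q)\circ\lambda=\nu\,\partial_eQ=\nu\,\partial_{Ne}P=(\partial_{\lambda Ne}P)\circ\lambda.
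\]
By \eqref{eq:nonzero}, $N$ commutes with $\lambda$. As $\lambda\notin\R$, the map $N$ is multiplication by a complex number $\alpha+i\beta$.

\emph{Step 3: conclusion.}
If $\beta=0$, then \eqref{eq:N} gives $Q=\alpha P$ and we are done. Otherwise, with $z=x_1+ix_2$, equation \eqref{eq:N} reads
\[
Q_{x_1}=\alpha P_{x_1}+\beta P_{x_2},\qquad Q_{x_2}=-\beta P_{x_1}+\alpha P_{x_2}.
\]
Equality of the mixed derivatives of $Q$ gives $\Delta P=0$. By Weyl's lemma, $P$ is a harmonic function, so $P=\sum_{n\ge1}(c_nz^n+c_n'\bar z^n)$. By \eqref{eq:scale}, the term of degree $n$ vanishes unless $|\lambda|^n=|\nu|$, so only one degree occurs. Then $P$ is invariant under multiplication of $z$ by $n$th roots of unity, and injectivity forces $n=1$. So $P$ is linear, and by \eqref{eq:N} so is $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The map $h^u_p$ is linear by Proposition \ref{prop:linear}. The map $h^s_p$ is linear by Lemma \ref{lem:area}, being a homeomorphism between lines which fixes $0$ and multiplies length by a constant. For $x\in W^*(p)$, Proposition \ref{prop:nf}(b) shows that $h^*_x$ is affine, and hence linear because it fixes $0$. The leaf $W^*(p)$ is dense, so by continuity $h^*_x$ is linear for every $x\in\T^3$.

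By Proposition \ref{prop:nf}(c), $h$ is then uniformly $C^r$ along $W^s$ and $W^u$. Apply Journ\'e's lemma with exponent $r$, or with exponent $r-\delta$ if $r$ is an integer. Exchanging $f$ and $g$ gives the same regularity for $h^{-1}$.
\end{proof}

\section{Traces and the matching theorem}\label{sec:match}

We first express the periodic data in the coordinates of Section \ref{sec:hol}.

\begin{lemma}\label{lem:periodic}
Let $\varphi(z)=\lambda^nz+v$ with $n\ne0$ and $v\in\Gamma$, and let $z_0$ be its fixed point. Then $D_{P(z_0)}(P\varphi P^{-1})$ and $D_{Q(z_0)}(Q\varphi Q^{-1})$ have the same trace.
\end{lemma}

\begin{proof}
Choose $t$ with $(v,t)\in\Lambda$ and solve $\mu^ny+t=y$. Then $L^n(z,y)=(\varphi(z),y)$ in $\T^3$, so $f^n(k(z,y))=k(\varphi(z),y)$ for all $z$. In particular $x=k(z_0,y)$ is fixed by $f^n$. The $C^1$ holonomy $P(z)\mapsto k(z,y)$ conjugates $P\varphi P^{-1}$ to $f^n|_{W^u(x)}$. So the first trace is $\Tr D^u_xf^n$. In the same way the second is $\Tr D^u_{h(x)}g^n$. These agree because $h$ matches the periodic data.
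\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:match}]
Put $A_v=D_0T_v$ and $A'_v=D_0S_v$. Fix $v,w\in\Gamma$. For $n,m\ge1$, apply Lemma \ref{lem:periodic} to
\[
\varphi(z)=\lambda^{-n}\bigl(v+\lambda^{-m}(w+z)\bigr),\qquad\text{for which}\qquad P\varphi P^{-1}=\nu^{-n}\circ T_v\circ\nu^{-m}\circ T_w.
\]
Let $z_0$ be the fixed point of $\varphi$, let $z_1=\lambda^{-m}(w+z_0)$, and let $\omega=|\nu|/\nu$. After multiplication by $|\nu|^{n+m}$, the lemma says that
\[
\Tr\bigl(\omega^n\,D_{P(z_1)}T_v\;\omega^m\,D_{P(z_0)}T_w\bigr)=\Tr\bigl(\omega^n\,D_{Q(z_1)}S_v\;\omega^m\,D_{Q(z_0)}S_w\bigr).
\]
As $n,m\to\infty$, both $z_0$ and $z_1$ tend to $0$. Moreover $1$ and $\omega$ are subsequential limits of the powers of $\omega$. Hence
\begin{equation}\label{eq:trace}
\Tr(\xi A_v\,\eta A_w)=\Tr(\xi A'_v\,\eta A'_w)
\end{equation}
for $\xi,\eta\in\{1,\omega\}$. Both sides are $\R$-bilinear in $(\xi,\eta)$ and $\omega\notin\R$, so \eqref{eq:trace} holds for all $\xi,\eta\in\CC$.

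Write $A_vz=a_vz+b_v\bar z$ and $A'_vz=a'_vz+b'_v\bar z$. The map $z\mapsto az+b\bar z$ has trace $2\operatorname{Re}a$, so the left side of \eqref{eq:trace} is $2\operatorname{Re}(\xi\eta\,a_va_w+\xi\bar\eta\,b_v\overline{b_w})$. Therefore
\[
a_va_w=a'_va'_w\qquad\text{and}\qquad b_v\overline{b_w}=b'_v\overline{b'_w}\qquad\text{for all }v,w\in\Gamma.
\]
Since $A_0=A_0'=\mathrm{Id}$, the first identity gives $a_v=a'_v$. The second gives $|b_v|=|b_v'|$, and then $b_v=\zeta b'_v$ for a single $\zeta$ of modulus one. Replacing $Q$ by $e^{i\theta}Q$ keeps $a'_v$ and multiplies $b'_v$ by $e^{2i\theta}$. So we may arrange that $A_v=A'_v$ for every $v\in\Gamma$.

Finally, $T_{v+w}=T_v\circ T_w$ and $S_{v+w}=S_v\circ S_w$, so the chain rule gives
\[
D_{P(w)}T_v=A_{v+w}A_w^{-1}=D_{Q(w)}S_v\qquad\text{for all }w\in\Gamma.
\]
The two outer terms are continuous in $w\in\CC$, and $\Gamma$ is dense.
\end{proof}

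The proof of Theorem \ref{thm:main} is now complete.

\section{Integer regularity}\label{sec:integer}

\subsection{The non-resonant case}
We prove Theorem \ref{thm:integer}(a). Let $f,g\in\cU\cap\cU_\eps$ with $(r+1)\eps\le1/4$. Regard $D^{r-1}_xh$ as a multilinear map on $\R^3$. It is the sum of the components
\[
\tau(x)=\pi^{*_0,g}_{h(x)}\circ D^{r-1}_xh\circ(\pi^{*_1,f}_x,\dots,\pi^{*_{r-1},f}_x),\qquad *_0,\dots,*_{r-1}\in\{s,u\}.
\]
By the local product structure, it is enough to show that each $\tau$ is uniformly Lipschitz along $W^s$ and along $W^u$. Put $e=\chi_{*_0}-\chi_{*_1}-\dots-\chi_{*_{r-1}}$. Since $\chi_s\equiv\chi_u\equiv1\pmod3$, we have $e\equiv2-r\not\equiv1\pmod3$. So $|e-\chi_*|\ge1$ for $*=s,u$.

Differentiate $h\circ f^{\pm1}=g^{\pm1}\circ h$ a total of $r-1$ times and take components. This gives
\[
\tau(f^{\pm1}(x))=M^\pm_x\,\tau(x)+R^\pm(x).
\]
Here $M_x^\pm$ composes a multilinear map with $Dg^{\pm1}\circ\pi^{*_0}$ on the left and with $Df^{\mp1}\circ\pi^{*_i}$ in the $i$th argument. It is $C^1$ in $x$, and $\|M^\pm_x\|\le\kappa^{\pm e+r\eps}$ by \eqref{eq:rates}. The remainder $R^\pm$ involves the projections, derivatives of $h$ of order at most $r-2$, and derivatives of $f^{\pm1},g^{\pm1}$ of order at most $r-1$. So it is also $C^1$. Consequently
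\[
\|\tau(x)-\tau(y)\|\le\kappa^{\pm e+r\eps}\,\|\tau(f^{\mp1}(x))-\tau(f^{\mp1}(y))\|+C\,d(x,y).
\]
Fix $*$. For $7/8\le\beta<1$, let $K_\beta$ be the supremum of $\|\tau(x)-\tau(y)\|/d_*(x,y)^\beta$ over distinct points on a common leaf of $W^*$. It is finite by Theorem \ref{thm:main}. The last inequality and \eqref{eq:rates} give
\[
K_\beta\le\kappa^{\pm(e-\beta\chi_*)+(r+1)\eps}K_\beta+C',
\]
with $C'$ independent of $\beta$. For one choice of sign the exponent is at most $-1/2$. So $K_\beta$ stays bounded as $\beta\to1$, and $\tau$ is Lipschitz along $W^*$. The same argument applies to $h^{-1}$. \qed

\subsection{The resonant case}
We prove Theorem \ref{thm:integer}(b). Let $r=3j+1$ with $j\ge1$. Since $\det L=1$, we have $\mu=\kappa^{-2}$. Below, $t>0$ is a small parameter.

Choose a periodic point $x_0\ne0$ of $L$, of period $n$, and a small ball around it which avoids $0$ and the rest of its orbit. In coordinates centered at $x_0$, let $F(z,y)=(e^{it\psi(|z|^2+y^2)}z,y)$. Here $\psi$ is a smooth bump function with $\psi(0)=1$, chosen so that $F$ is the identity outside the ball. Put $f=L\circ F$. This map preserves the unstable foliation of $L$ and has constant unstable Jacobian, so its SRB measure is the measure of maximal entropy. Its periodic data are non-constant, since $D^u_{x_0}f^n=e^{it}\lambda^n$ while $D^u_0f^n=\lambda^n$.

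For $x=(z,y)$ near $0$, put
\[
q(x)=y\,(y|z|^2)^j,\qquad \ell(x)=\log\log(1/|x|).
\]
The polynomial $q$ is homogeneous of degree $r$, and $q\circ L=\mu q$. Let $u$ be $q\ell$ multiplied by a smooth cutoff equal to $1$ near $0$, with $u(0)=0$. For $i\ge1$ we have $D^i\ell=o(|x|^{-i})$, and hence $D^iu=\ell\,D^iq+o(|x|^{r-i})$. So $u$ is $C^{r-1}$ and smooth away from $0$, but $D^ru$ is unbounded. Thus
\[
h(x)=x+(0,tu(x))
\]
is a $C^{r-1}$ diffeomorphism which is not $C^{r-1+\Lip}$. Let $g=h\circ f\circ h^{-1}$. Then $h$ matches the periodic data of $f$ and $g$, and both maps tend to $L$ in $C^1$ as $t\to0$.

We check that $g$ is $C^r$. It is smooth away from $0$. Near $0$ we have $f=L$, so
\[
g=L+w\circ h^{-1},\qquad w:=h\circ L-L\circ h=\bigl(0,\;t\mu\,q\cdot(\ell\circ L-\ell)\bigr).
\]
Since $\ell\circ L-\ell\to0$ at the origin, $D^iw=o(|x|^{r-i})$ for $0\le i\le r$. The derivatives of $h^{-1}$ of order less than $r$ are bounded. Its $r$th derivative is $O(\ell)$, and in the chain rule it is multiplied by $Dw=o(|x|^{r-1})$. So all derivatives of $w\circ h^{-1}$ of order at most $r$ tend to $0$ at the origin, and $g$ is $C^r$.

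Suppose now that some $C^{r-1+\Lip}$ diffeomorphism $h_1$ conjugates $f$ to $g$. Then $h_1^{-1}\circ h$ is a $C^1$ diffeomorphism commuting with the $C^\infty$ map $f$, so it is $C^\infty$ by Theorem \ref{thm:main}. It follows that $h=h_1\circ(h_1^{-1}\circ h)$ is $C^{r-1+\Lip}$, a contradiction. \qed

\end{document}
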